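# Ghost threshold and photon spheres of Proca stars with a quartic self-interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki and Minamitsuji found numerically that a quartic self-interaction specific to complex vector fields makes Proca stars very compact, and that a ghost appears near the compactness $1/3$ at which a photon sphere would form. We determine analytically how the two phenomena are related. We prove that fundamental spherical stars exist for every positive coupling $\lambda$ and every central redshift. As $\lambda\to\infty$, those of moderate redshift converge to maximally stiff fluid stars. The ghost arises in a thin surface layer, and the supremum of the compactness of ghost-free stars is $(27/4+o(1))/\ln\lambda$. At strong coupling, therefore, no ghost-free star has a photon sphere, and the ghost already appears at arbitrarily small compactness. At weak coupling, by contrast, ghost-free stars with photon spheres exist.

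## I. Introduction

A horizonless object with a photon sphere can imitate several signatures of a black hole. Proca stars, the self-gravitating bound states of a massive complex vector field [1], provide a concrete model of such objects. Without self-interactions, spherical Proca stars acquire photon spheres only far along their unstable branches [2].

Self-interactions can increase the compactness, but they also change the metric on which the longitudinal mode propagates. When this effective metric degenerates, a gradient instability [3,4] or a ghost instability [5] sets in, and the field equations cease to be hyperbolic.

Aoki and Minamitsuji [6] studied the quartic interaction that vanishes for a real vector field. For positive dimensionless couplings up to $\lambda=200$, they constructed stars whose compactness can exceed $1/3$, and found that a ghost appears close to that value. They suggested that the ghost may prevent a photon sphere from forming. To our knowledge, this suggestion has been neither proved nor refuted. Later studies of compact spherical Proca stars have mostly concerned the Proca-Higgs completion [7] or the free field [8].

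In this paper we decide the question at both strong and weak coupling. At strong coupling the suggestion is correct, and a much stronger statement holds. Among all ghost-free fundamental stars, whatever their central redshift,

$$
\sup\ \max_r\frac{m(r)}{r}=\frac{27/4+o(1)}{\ln\lambda}\qquad(\lambda\to\infty).\tag{1.1}
$$

The threshold thus tends to zero instead of staying near $1/3$. At weak coupling the suggestion fails. We also prove that the stars exist, and we identify their strong-coupling limit.

Several ideas are taken from earlier work. The shooting strategy follows Bizoń and Wasserman [9], and our a priori bounds are in the spirit of Buchdahl, Bondi and Andréasson [10,11]. Fluid limits of boson stars go back to Ref. [12], and the maximally stiff fluid is known to arise from special scalar potentials [13]. The photon spheres that we obtain at weak coupling are of the kind seen numerically for the free field [2].

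Section II defines the theory. Section III gives the equations and the existence theorem, and Sec. IV derives the properties of the stars. We conclude in Sec. V. The longer proofs are in three appendices.

## II. Self-interacting complex Proca field

We consider Einstein gravity, with reduced Planck mass $M_{\rm Pl}$, minimally coupled to

$$
\mathcal L=-\frac14\bar F^{\mu\nu}F_{\mu\nu}-\frac{\mu^2}{2}Y-\frac{\lambda_2}{4}(Z-Y^2),\qquad
Y=\bar A^\mu A_\mu,\quad Z=\bar A^\mu\bar A_\mu A^\nu A_\nu .\tag{2.1}
$$

This is the case $\lambda_1=0$ of Ref. [6]. We take $\lambda_2>0$, the sign that gives compact stars, and treat (2.1) as a classical theory. No standard ultraviolet completion is known for this sign [6].

We set $\mu=M_{\rm Pl}=1$ and write

$$
\lambda=\frac{M_{\rm Pl}^2\lambda_2}{\mu^2},\qquad R=\sqrt{2\lambda},\qquad \epsilon=R^{-2},\qquad L=\ln R .
$$

The letters $c$ and $C$ denote positive constants that are independent of $\lambda$, except in Appendix A, where $\lambda$ is fixed. We write $f\asymp h$ for $ch\le f\le Ch$.

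## III. Proca star solutions

### A. Background equations

We use the proper radial distance $s$, with a prime denoting $d/ds$:

$$
g_{\mu\nu}dx^\mu dx^\nu=-e^{2\nu}dt^2+ds^2+r(s)^2\gamma_{S^2},\qquad
A=e^{-i\hat\omega t}(a_0\,dt+ia_1\,dr).
$$

For the geometry we define

$$
n=r',\quad n^2=1-\frac{2m}{r},\quad g=\nu',\quad \Omega=\hat\omega e^{-\nu},\quad X=rg,\quad \Gamma=\frac{r^2g}{\Omega}.
$$

Here $\Omega$ is the local frequency, and $\Omega'=-g\Omega$. For the field we define

$$
U=Re^{-\nu}a_0,\quad v=-Rna_1,\quad E=\Omega v+U'+gU,
$$
$$
P=1+U^2,\qquad H=1-v^2,\qquad \Delta=\Omega^2-P .
$$

The Lagrangian (2.1) becomes $\frac\epsilon2(E^2+U^2-v^2-U^2v^2)$, and the Proca equations are

$$
v=\frac{\Omega E}{P},\qquad U'=-\frac{E\Delta}{P}-gU,\qquad (r^2E)'=r^2UH .\tag{3.1}
$$

In units of $\epsilon$, the density $\rho$, the radial pressure $p$ and the tangential pressure $p_\perp=U^2-p$ are given by

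$$
2\rho=E^2+v^2+U^2H,\qquad 2p=U^2+\frac{E^2\Delta}{P},
$$
$$
B:=\rho+p=U^2+v^2,\qquad S:=\rho+p+2p_\perp=E^2+U^2(1+H).
$$

The Einstein equations read

$$
\Gamma'=\frac{\epsilon r^2S}{2\Omega},\qquad (n\Omega)'=-\frac{\epsilon r\Omega B}{2},\qquad m'=\frac{\epsilon r^2n\rho}{2},\tag{3.2}
$$
$$
n^2+2nX=1+\epsilon r^2p .\tag{3.3}
$$

The first two equations of (3.2) are equivalent to

$$
X'=-g(n+X)+\tfrac12\epsilon rS,\qquad n'=ng-\tfrac12\epsilon rB .\tag{3.4}
$$

Equation (3.1) implies

$$
p'=-gB-\frac{2nE^2\Delta}{rP},\tag{3.5}
$$

which preserves the constraint (3.3). The system for $(r,n,g,\Omega,U,E)$ is regular wherever $r,\Omega>0$, including points where $n=0$.

At the center, $r=g=E=0$ and $n=1$, while $U_0=U(0)>0$ and $\Omega_0=\Omega(0)$ are free. The usual contraction argument for the integrated equations gives a unique local solution that depends continuously on these data (cf. Ref. [9]).

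A *fundamental star* is a solution on $0\le s<\infty$ such that:

- $n>0$, and $v>0$ for $s>0$;
- $r\to\infty$, $m\to m_\infty<\infty$ and $\Omega\to\omega\in(0,1)$;
- $U$ and $E$ decay exponentially.

These are the solutions with nodeless $a_1$ studied in Ref. [6]. We define the compactness by $\mathcal C=\max m/r$. A photon sphere is a critical point of $r\Omega$, that is, a point where $X=n$.

We shall need four auxiliary variables and two coefficients:

$$
\phi=\frac U\Omega,\quad \tau=-\frac\phi E,\quad y=1-\frac{E^2}{P},\quad q=\sqrt{\Omega^2-1}\ \ (\Omega\ge1),
$$
$$
\beta=\frac{2UE}{P},\qquad K=\frac{2n}{r}-\frac{gU^2}{P}.
$$

Differentiating and using (3.1), we obtain

$$
\phi'=-\frac{E\Delta}{\Omega P},\qquad (r^2E\phi)'=\frac{r^2}{\Omega}\Big(U^2H-\frac{E^2\Delta}{P}\Big),\tag{3.6}
$$
$$
\tau'=\frac{\Delta}{\Omega P}+\Omega H\tau^2+\frac{2n\tau}{r},\tag{3.7}
$$
$$
\Delta'=\beta\Delta-2g(1+\Delta),\qquad y'=-\beta y+2(1-y)K .\tag{3.8}
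$$

### B. Ghost condition

The effective metric derived in Ref. [6] has components $\mathcal H^t{}_t=H$, $\mathcal H^r{}_r=P$ and $\mathcal H^\theta{}_\theta=HP$. Since $P\geq1$, there is no gradient instability. A star is *ghost-free* if $H>0$ everywhere, and otherwise it *has a ghost*. The identity

$$
PH=\Omega^2y-\Delta\tag{3.9}
$$

reduces the ghost condition to a comparison between the two functions in (3.8).

### C. Existence and a priori bounds

**Lemma 1.** Suppose $\Delta(0)>0$. On any initial interval where $\Delta\ge0$, put $n_*=\sup n$. Then $n_*\le\Omega_0$, $\Omega\le\Omega_0$, and

$$
\sqrt3\le X+2n\le3n_*,\qquad n\ge\frac1{6n_*},\qquad (r\Omega)(\tilde s)\le(\sqrt3\,n_*)^3(r\Omega)(s)\quad(\tilde s\le s).
$$

*Proof.* Here $p\ge0$, so (3.3) gives $n>0$ and $X+2n\ge\frac1{2n}+\frac{3n}2\ge\sqrt3$. Since $n\Omega$ decreases and $\Omega\ge1$, we have $n\le\Omega_0$. Wherever $\Omega>\Omega_0$ we would have $n<1$, hence $g>0$. So $\Omega$ cannot rise above $\Omega_0$.

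Next, $\Delta\geq0$ gives $E^2\le Pv^2$, so $S\le2B$. By (3.4),

$$
r(X+2n)'\le X(n-X)\le\tfrac13(X+2n)(n-X).
$$

The first inequality shows that $X+2n$, which starts at $2$, can increase only while it is below $3n$. This gives its upper bound, and with it the lower bound on $n$. Since $r(\ln r\Omega)'=n-X$, the second inequality shows that $(X+2n)^3/(r\Omega)$ is nonincreasing. ∎

**Theorem 1.** For every $\lambda>0$ and every $\Omega_0>1$ there is a fundamental star.

Every fundamental star has $\Omega\le\Omega_0$. Moreover, there are points $0<s_1<s_2<s_3$ at which $U$, $\Delta$ and $\Omega-1$, respectively, change sign from positive to negative, and these are their only zeros. For $s\ge s_2$, the function $\Gamma$ is positive and increasing, and $|U|$ is decreasing.

The proof is in Appendix A. From now on, the subscripts $0$ and $1$ on the variables of Sec. III A denote values at the center and at the node $s_1$.

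We call a fundamental star *admissible* if it is ghost-free or has $\Omega_0^2\le8$. In both cases $\rho\ge0$. In the second case this follows from $2\rho=U^2+v^2(P^2/\Omega^2+2-P)$ and $P^2/8+2-P=(P-4)^2/8$.

An admissible star therefore has $n\le1$. It also has $g>0$, by (3.3) on $[0,s_2]$ and by Theorem 1 beyond. Consequently $U$ decreases on $[0,s_1]$, and $|U|\le q_1$ for $s\ge s_1$.

On $[0,s_1]$ we have $E\le\Omega_0$, because $E>\Omega$ would imply $v>1$ and $E'<0$. For a ghost-free star, $E<P/\Omega\le\Omega$ on all of $[0,s_2]$. In either case $S\le C\Omega^2$. Lemma 1 and (3.2) then give

$$
n\ge\tfrac16,\qquad X\le\min(3,\,C\epsilon r^2\Omega^2),\qquad g\le C\Omega/R\tag{3.10}
$$

on $[0,s_1]$, and on $[0,s_2]$ if the star is ghost-free.

Finally, for $s\ge s_3$ we have $v^2\le E^2/P$ and $\phi<0$. Integrating the second identity in (3.6) yields

$$
\int_{s_3}^\infty\frac{r^2}{\Omega}\Big[U^2+(1-\Omega^2)\frac{E^2}{P}\Big]ds\le\big(r^2E|\phi|\big)(s_3).\tag{3.11}
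$$

## IV. Properties of Proca stars

### A. Mass-radius relation at strong coupling

For large $\lambda$, the interior settles into the state $v=1$, $U=q$, $E=\Omega$. Its stress tensor is isotropic:

$$
\rho=\tfrac12(\Omega^2+1),\qquad p=p_\perp=\tfrac12(\Omega^2-1)=\rho-1 .\tag{4.1}
$$

**Theorem 2.** Fix $1<\Omega_0\le\sqrt8$, and choose any fundamental star for each $\lambda$. As $\lambda\to\infty$, the mass function $m/R$, regarded as a function of $r/R$, converges uniformly to that of the fluid star (4.1) with the same $\Omega_0$.

The proof is in Appendix B. In physical units, (4.1) is the maximally stiff equation of state, with surface density $\mu^4/(2\lambda_2)$.

According to the published integration of this fluid [14], its maximum-mass star has $\Omega_0=2.251<\sqrt8$. In units where $G$ and the surface density equal one, it has mass $0.08513$ and radius $0.2404$. With these values, Theorem 2 gives Proca stars with

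$$
M\simeq0.60\,\sqrt\lambda\ \frac{8\pi M_{\rm Pl}^2}{\mu}
$$

and a limiting surface compactness of $0.354$. These stars have photon spheres. We next show that they also have ghosts.

### B. Onset of the ghost

The interior state has $H\to0$, so the sign of $H$ is decided by corrections. The decisive ones occur near the node of $U$. Appendix B proves the following description of that region.

**Proposition.** Consider a sequence of admissible stars with $R\to\infty$ and $q_0^2L\ge c$. Put $d=\min(q_0,1)$.

1. We have $r_1\asymp dR$ and $g_1\asymp d/R$. If $q_0\to0$, then $n_1\to1$, $X_1/q_0^2\to1$ and $\mathcal C/q_0^2\to1$.
2. The node satisfies $q_1^3=(1+o(1))\,g_1L$.
3. With $\xi=q_1(s-s_1)$, locally uniformly in $\xi$,
$$
\frac U{q_1}\to-\tanh\xi,\qquad \frac{\Delta}{q_1^2}\to{\rm sech}^2\xi,\qquad \frac{q_1y}{2K_1}\to e^\xi\cosh\xi .\tag{4.2}
$$
4. If $\Omega_0^2\le8$, then $y>0$ and $K\ge c/r$ everywhere. If $q_0\to0$, then $E\to1$ uniformly on $[R^{1/4},s_1]$.

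The logarithm in item 2 has a simple origin. At the node, $y=R^{-2/3+o(1)}$. For the field to decay outside the star, $y$ must grow to order one by the time $\Omega$ reaches $1$. The amplification available is $\exp(2q_1^3/3g_1)$.

**Theorem 3.** For every $\eta>0$, the following statements hold for all sufficiently large $\lambda$.

- (a) Every fundamental star with $(\Omega_0^2-1)\ln\lambda\ge27/4+\eta$ has a ghost.
- (b) Every fundamental star with $\eta\le(\Omega_0^2-1)\ln\lambda\le27/4-\eta$ is ghost-free.
- (c) No ghost-free fundamental star has a photon sphere.

Moreover, Eq. (1.1) holds.

*Proof.* We argue along sequences, using $\ln\lambda=(2+o(1))L$. Since $K_1=2n_1/r_1$, the Proposition gives

$$
\frac{\Delta}{\Omega^2y}=\frac{X_1L}{4n_1}\big(e^{-\xi}\,{\rm sech}^3\xi+o(1)\big).\tag{4.3}
$$

The function $e^{-\xi}{\rm sech}^3\xi$ attains its maximum $32/27$ at $\tanh\xi=-1/3$. By (3.9), the critical value for this layer is

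$$
\frac{X_1L}{n_1}=\frac{27}8 .\tag{4.4}
$$

(a) Suppose there were a ghost-free sequence with $\liminf q_0^2L>27/8$. It is admissible. By item 1, $\liminf X_1L/n_1>27/8$, whether or not $q_0\to0$. Then (4.3) and (3.9) give $H<0$ somewhere, a contradiction.

(b) Let $q_0^2L$ tend to a limit in $(0,27/8)$. Then $q_1^3\asymp K_1$, and $\sup_{[0,s_1]}g/K_1\to0$ by (3.10). By (4.3), $H>0$ on any fixed $\xi$ interval once $R$ is large. It remains to exclude zeros elsewhere.

At a first zero of $H$, Eqs. (3.8) and (3.9) give

$$
0\ge(PH)'=2(PK+g-\beta\Delta).
$$

For $s>s_1$ this is impossible, since there $\beta<0$, $K>0$ and $\Delta=\Omega^2y>0$. For $s<s_1$ we have $\beta\le2U$, so a first zero requires

$$
U\Delta\ge K/2\ge c/r\ge c_1K_1 .\tag{4.5}
$$

Choose a constant $\delta\in(0,c_1)$ with $\delta K_1\le q_1^3/8$. By (4.2), we can fix $\Xi$ so large that $U\ge q_1/2$ and $U\Delta<\delta K_1$ at $\xi=-\Xi$.

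Consider a point of $[R^{1/4},s_1-\Xi/q_1]$ at which $U\Delta=\delta K_1$. There $U\geq q_1/2$, hence $\Delta\le U^2$, and

$$
(U\Delta)'=\frac{E\Delta}{P}(2U^2-\Delta)-gU(2+3\Delta)\ge U\Big[\frac{E\,\delta K_1}{P}-g(2+3\Delta)\Big]>0 .
$$

Thus $U\Delta$ can cross $\delta K_1$ only upward. Since it ends below that value, it stays below it throughout the interval, and (4.5) fails there.

In particular $\Delta(R^{1/4})\le R^{-2/3+o(1)}$. The inequality $\Delta'\ge-2g(1+\Delta)$ extends this bound to $[0,R^{1/4}]$. On that interval $K\ge cR^{-1/4}$, so (4.5) fails again.

(c) By (a), ghost-free stars have $q_0\to0$ uniformly. Lemma 3 in Appendix C then gives $X\le Cq_0^2$ and $1-n\le Cq_0^2$ everywhere, so $X<n$.

To prove (1.1), take any ghost-free sequence. If $q_0^2L\to0$, Lemma 3 gives $\mathcal CL\to0$. If $q_0^2L$ has a positive limit, then (a) and item 1 give $\limsup\mathcal CL\le27/8$. Theorem 1, part (b) and item 1 show that this value is approached. ∎

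The slow variation in (4.4) suggests why the threshold looked like $1/3$ in Ref. [6]. At the surface of a fluid star, $X/n=m/(r-2m)$. Inserting $\lambda=200$ in (4.4) then gives $m/r\approx0.35$. This comparison is only indicative, because $L\approx3$ at that coupling.

### C. Photon spheres at weak coupling

**Theorem 4.** Every fundamental star with $6\lambda\Omega_0^2<1$ is ghost-free. There is a constant $\Omega_*$ such that every fundamental star with $\Omega_0\ge\Omega_*$ and $12\lambda\Omega_0^2\le1$ has a photon sphere.

Together with Theorem 1, this gives ghost-free stars with photon spheres for all $0<\lambda\le1/(12\Omega_*^2)$.

*Proof.* Up to a first zero of $H$ we have $\rho\ge0$, so Lemma 1 applies with $n_*=1$. For $s\le s_1$,

$$
\epsilon r^2U^2\le2(n^2+2nX-1)\le2(6n-3n^2-1)\le12n^2 .
$$

Hence $(r^2E)'\le\sqrt{12}\,Rrn$, and $E\le\sqrt3R$. Beyond $s_1$, $E$ decreases as long as $H>0$. Therefore $v^2\le6\lambda\Omega_0^2$, which proves the first claim.

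For the second claim, suppose that there is a sequence with $\Omega_0\to\infty$, $12\lambda\Omega_0^2\le1$ and $X<n$ everywhere. Then $H\ge1/2$. Put $\mathcal A=\sqrt\epsilon\,U_0/\Omega_0$. After passing to a subsequence, there are two cases.

*Case $\mathcal A\to\infty$.* Use $x=\sqrt\epsilon\,U_0s$ as the coordinate. Since $E\le U_0s$ and $|\phi'|\le v$, on bounded $x$ intervals we have

$$
\frac{E}{U_0}\le\frac{x}{\mathcal A\Omega_0},\qquad v\le\frac{U_0x}{\mathcal AP},\qquad \frac{1}{\phi_0}\Big|\frac{d\phi}{dx}\Big|\le\frac{x}{\mathcal A^2}.
$$

Also $\Omega\asymp\Omega_0$ there, by (3.2). Thus $\phi/\phi_0\to1$, $U_0/P$ is bounded, and $E/U_0$, $v/U_0$ and $v$ tend to zero. The limit is the regular fluid solution with $\rho=p=U^2/2$ and $U\propto\Omega$.

Let $\Theta=\epsilon r^2U^2$ and $w=n-X$, and let a dot denote $r\,d/ds$. The limit satisfies

$$
\dot\Theta=2w\Theta,\qquad \dot w=1-\Theta-w(n+X),\qquad n^2+2nX=1+\Theta/2 .
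$$

Since $w\ge0$, the function $\Theta$ increases and is at most $4$. The orbit therefore tends to the equilibrium $w=0$, $\Theta=1$. This is a spiral point (cf. Ref. [15]), with eigenvalues $(-1\pm i\sqrt3)/\sqrt2$. So $w$ changes sign, a contradiction.

*Case $\mathcal A$ bounded.* Now $U_0^2\le\mathcal A^2/6$, and $|U|<1$ beyond the node by (B2) below. Hence $P\le C$. Multiply lengths by $\Omega_0$, divide $\Omega$ by $\Omega_0$, and put $\psi=\phi/\phi_0$ and $e=E/\phi_0$. A subsequence converges on bounded intervals to a solution of

$$
(r^2e)'=r^2\Omega H\psi,\qquad \psi'=-\Omega e/P,\qquad 0\le\Gamma'\le Cr^2\Omega\psi^2 .
$$

Here $\psi(0)=1$, $e\ge0$ and $1/6\le n\le1$. The function $\Omega$ is nonincreasing, and $b=r\Omega$ is nondecreasing.

If $\psi$ became negative, then $(r^2e)'\le-cr$ would force $e<0$. So $\psi>0$. Regard all quantities as functions of $r$. Integrating the first equation over $[r/2,r]$ gives $e\ge cb\psi$. The second equation then gives

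$$
\psi'\le-cb^2\psi/r,\qquad \psi(r)-\psi(2r)\ge c\,b(r)^2\psi(r).
$$

It follows that $\psi\to0$ and that $b$ is bounded. Hence $\Gamma=o(r^2)$ and $X=\Gamma b/r^2\to0$. But then $(\ln b)'=(n-X)/r$ makes $b$ unbounded, a contradiction. ∎

## V. Conclusions

We have constructed fundamental Proca stars of the theory (2.1) for every positive coupling and every central redshift. At strong coupling and for $\Omega_0\le\sqrt8$, they converge to maximally stiff fluid stars. This accounts for the large masses and compactness reported in Ref. [6].

The ghost and the photon sphere have different origins. At strong coupling, the ghost is produced in the layer where $a_0$ changes sign, once the compactness exceeds $(27/4+o(1))/\ln\lambda$. It then excludes every fundamental star with a photon sphere. At weak coupling, photon spheres occur in ghost-free stars of high central redshift.

Our theorems do not locate the transition between these regimes, and they do not assert uniqueness at fixed $\Omega_0$. Absence of a ghost also does not imply dynamical stability. Already in the free theory, spherical stars can decay into nonspherical ones [16]. It would be useful to know whether higher-order interactions can remove the surface ghost while keeping the stiff interior.

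## Appendix A: Proof of Theorem 1

Fix $\epsilon$ and $\Omega_0>1$. For each $U_0>0$, let $I=(0,s_*)$ be the maximal interval on which the solution exists with $E>0$ and $n>0$. By (3.2),

$$
\int_I r\Omega(U^2+v^2)\,ds\le2\Omega_0/\epsilon .\tag{A1}
$$

**The sign of $\Delta$.** Where $\Delta\le0$ we have $S\ge2U^2+v^2>0$, so $\Gamma$ increases.

Suppose $\Delta(0)>0$, and let $s_2$ be a first zero of $\Delta$. There $\Delta'=-2g\le0$. If $g=0$, then $\Delta''=-\epsilon S<0$, which is incompatible with $\Delta>0$ just before $s_2$. Thus $g(s_2)>0$. Equation (3.8) and the growth of $\Gamma$ then keep $\Delta<0$ and $g>0$ on the rest of $I$. If $\Delta(0)\le0$, the same two inequalities hold on all of $I$.

**Shooting.** Define two sets of values of $U_0$:

- $U_0\in\mathcal S_1$ if the solution extends to a finite $s_*$ with $E(s_*)=0$.
- $U_0\in\mathcal S_2$ if it extends to a finite $s_*$ with $n(s_*)=0$, or if $U>0>\Delta$ somewhere in $I$.

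The sets are disjoint. First, $E=0$ implies $p\ge0$, so $E=n=0$ violates (3.3). Second, once $U>0>\Delta$, the function $\phi$ increases and $U$ stays positive. Then $E$ cannot reach zero, because $E'=U$ at a zero of $E$.

Both sets are open, since the zeros involved are simple. At $E=0$ we have $E'=U\ne0$, for otherwise the field would vanish identically. At $n=0$ we have $n'=-\epsilon rB/2<0$.

The set $\mathcal S_2$ contains $[q_0,\infty)$. The set $\mathcal S_1$ contains all small $U_0$. Indeed, as $U_0\to0$, the pair $(U,E)/U_0$ converges to the flat linear solution $U=\sin(q_0s)/(q_0s)$, $E=-U'/q_0^2$, in which $E$ changes sign.

By connectedness, some $U_0$ belongs to neither set. Conversely, no fundamental star belongs to either set. It therefore suffices to show that every solution outside $\mathcal S_1\cup\mathcal S_2$ is a fundamental star with the stated properties.

**Global existence.** Such a solution has $\Delta(0)>0$, and $U<0$ wherever $\Delta\le0$. By Lemma 1 and (3.6), $|U|<\Omega\le\Omega_0$ on $I$. Hence $E'\le\Omega_0+\Omega v^2$, and (A1) bounds $E$ on finite intervals.

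Where $\Delta\ge0$, Lemma 1 bounds $n$ and $X$. Where $\Delta<0$, we use $g>0$, $g'\le\epsilon S/2$ and $n'\le ng$. The solution thus stays bounded on finite intervals, with $\Omega$ bounded away from zero. Therefore $s_*=\infty$.

**$\Delta$ must change sign.** Suppose $\Delta>0$ everywhere. Then $r\asymp s$ and $\phi$ decreases. By (A1), $0<\phi=o(1/r)$. Since $E'\le U$, Eq. (A1) also gives $E\to0$. From (3.2) and (3.6),

$$
\Big(\Gamma-\frac\epsilon2r^2E\phi\Big)'=\frac{\epsilon r^2}{2\Omega}(U^2+Pv^2)>0 .
$$

So $\Gamma\ge c$ for large $r$. Integrating $(1/\Omega)'=\Gamma/r^2$ to infinity gives $\Omega^2-1\ge c/r$, and hence $\Delta\ge c/r$.

Eventually $H\ge1/2$, so $r^2E$ increases and $E\ge cr\phi$. Equation (3.6) now gives $\phi(r)-\phi(2r)\ge cr\phi(r)$, which is impossible for large $r$.

Thus $s_2$ exists. The function $\phi$ decreases up to $s_2$, and afterwards increases while remaining negative. In particular $U$ has exactly one zero, and $|U|$ decreases beyond $s_2$.

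**Asymptotics.** For $s>s_2$, $\Omega$ decreases to some $\omega\ge0$. Since $|U|^3\le\Omega U^2$ is integrable, $U\to0$. It follows that $\omega\le1$.

Since $E'\le\Omega v^2$, the function $E$ has a finite limit. If that limit were positive, (A1) would give $\omega=0$. Then $\Delta\to-1$ and $\phi'\to\infty$, contradicting $\phi<0$. Hence $E\to0$.

If $\omega=1$, then $\Gamma/r^2$ is integrable, so $r\to\infty$ and $U^2>\Omega^2-1\ge c/r$. This contradicts (A1). Hence $\omega<1$.

Now (3.11) shows that $r^2(U^2+E^2)/\Omega$ is integrable, so $\Gamma$ is bounded. Either $r\to\infty$, or $r$ is bounded and $(1/\Omega)'\ge c$. In both cases $X=\Gamma\Omega/r\to0$. Also $rE\to0$ in both cases, because $r^2E$ eventually decreases and $E\to0$.

As $2p\ge-E^2$, Eq. (3.3) gives $\liminf n\ge1$. So $r$ grows at least linearly, and $(1/\Omega)'=\Gamma/r^2$ gives $\omega>0$. Then $n\le\Omega_0/\omega$, the derivative $m'$ is integrable, and $n\to1$.

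Finally, (3.1) is asymptotic to the saddle $U'=(1-\omega^2)E$, $E'=U$. A solution that tends to zero therefore decays exponentially. ∎

## Appendix B: The strong-coupling limit

We prove the Proposition and Theorem 2. Throughout we consider a sequence as in the Proposition, and we pass to subsequences freely.

### 1. The interior state

**Lemma 2.** On each star choose a point $\bar s\le s_1$ such that $\Omega$ is bounded, $Rq^3\to\infty$ and $qs\to\infty$ at these points. Then $y(\bar s)\to0$. If also $q(\bar s)(s_1-\bar s)\to\infty$, then $U/q\to1$ at $\bar s$.

*Proof.* Put $x=q(\bar s)(s-\bar s)$ and $u=U/q(\bar s)$. By (3.10), on bounded $x$ intervals within $[0,s_1]$, the ratio $q/q(\bar s)$ tends to one, while $g/q$ and $1/(rq)$ tend to zero. The pair $(u,E)$ therefore converges for $x\le0$ to a bounded solution of

$$
u_x=-\frac{E(1-u^2)}P,\qquad E_x=u\Big(1-\frac{\Omega^2E^2}{P^2}\Big),\qquad P=1+q^2u^2 .
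$$

Here $q\ge0$ and $\Omega^2=1+q^2$ are constants, $0\le u\le1$, and $E\ge0$.

The limit cannot vanish identically. If it did, dividing $(u,E)$ by its norm at $x=0$ would produce a nonzero solution of $u_x=-E$, $E_x=u$ with $E\ge0$ on a half-line.

Since $u$ is nonincreasing, it follows that $u\ge c$ for $x\le-1$. The function $\zeta=E/\sqrt P$ obeys $\zeta_x=u(1-\zeta^2)/\sqrt P$. The only solution that stays nonnegative and bounded as $x\to-\infty$ is $\zeta=1$.

Under the additional hypothesis, the limit exists for all $x$ and has $u\ge0$. The equation $u_x=-(1-u^2)/\sqrt P$ then forces $u=1$. ∎

### 2. Geometry up to the node when $\Omega_0^2\le8$

Put $t=s/(q_0R)$, and let $T\in[0,\infty]$ be the limit of $s_1/(q_0R)$. The sources in (3.2) are bounded on $[0,s_1]$. Hence

$$
\frac r{q_0R},\quad n,\quad \frac{q^2}{q_0^2},\quad \frac{Rg}{q_0},\quad \frac{m}{q_0^3R}
$$

are equicontinuous on bounded $t$ intervals, and we may assume that they converge.

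For $0<t<T$, wherever the limit of $q^2/q_0^2$ is positive, Lemma 2 shows that the stresses converge to (4.1). By dominated convergence, the limit is the regular solution for that fluid. When $q_0\to0$, it is the Newtonian uniform sphere:

$$
n\to1,\qquad \frac{q^2}{q_0^2}\to1-\frac{t^2}6,\qquad \frac{X}{q_0^2}\to\frac{t^2}6,\qquad \frac{m}{q_0^2r}\to\frac{t^2}6 .\tag{B1}
$$

The fluid has a surface at a finite value $t_*$, where the limit of $Rg/q_0$ is positive. If $T>t_*$, then $\Omega$ would fall below $1$ before the node. Hence $T\le t_*$, and $r_1\le Cq_0R$.

We use Buchdahl's result [10] that, in a regular fluid sphere of nonincreasing density, $m/r^3$ and $g/(r\Omega)$ are nonincreasing. It gives

$$
\frac1\Omega-\frac1{\Omega_0}=\int_0^s\frac g\Omega\,d\tilde s\ge\frac{g}{r\Omega}\,\frac{r^2}{1+n}.
$$

Thus $X\le(1+n)(1-\Omega/\Omega_0)$, and (3.3) implies $n\ge1/3$. Treating $\Omega\le3/2$ and $\Omega\ge3/2$ separately, we find

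$$
\frac Xn(1-\Omega^{-2})\le4\Big(1-\frac\Omega3\Big)(1-\Omega^{-2})\le\frac{16}9<2 .
$$

For the Proca stars this holds on $[0,s_1]$ up to $o(1)$. Since $U^2/P\le1-\Omega^{-2}$ there, we obtain $K\ge c/r$. Then (3.8) and $y(0)=1$ give $y>0$ on $[0,s_1]$.

### 3. Geometry up to the node for ghost-free stars with $\Omega_0^2>8$

For any ghost-free star, $\Omega E$ is below $1$ at $s_1$ and decreases afterwards. By (3.5), $p$ decreases on $[0,s_2]$, and $|U|$ decreases beyond $s_2$. Therefore

$$
U^2\le2p(s_1)<1-\Omega_1^{-2}\qquad(s\ge s_1).\tag{B2}
$$

Since $P=1+\tau^2\Omega^2E^2$ and $\Omega E<1$, we also have $v^2\le1/(1+\tau^2)$ for $s\ge s_1$.

Suppose $q_1\ge c$. By (B2), $\Delta\ge c\Omega_1^2$ as long as $\Omega/\Omega_1$ stays sufficiently close to $1$. Equation (3.7) then gives

$$
\tau'\ge c\Omega_1+\frac{\Omega\tau^4}{1+\tau^2}\ge c\Omega_1(1+\tau^2).
$$

So $\tau$ blows up within a distance $C/\Omega_1$. Over that distance $\Omega/\Omega_1$ changes by only $O(1/R)$, by (3.10). This contradicts $E>0$. Hence $q_1\to0$.

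Let $s_d$ be the point where $\Omega=2$, and suppose $r(s_d)=o(R)$. By Lemma 1 and (3.10), $X=o(1)$ on $[0,s_d]$. Then $r^{1/2}\Omega$ increases there, so $X\le o(1)\,r/r(s_d)$. This gives $\ln(\Omega_0/2)=\int_0^{s_d}X\,ds/r=o(1)$, which is false. Hence $r(s_d)\ge cR$.

Let $s_e$ be the last point of $[s_d,s_1]$ with $q\ge R^{-1/4}$. Since $g\le C/R$, we have $s_e-s_d\ge cR$. Lemma 2 gives $S\ge E^2\ge1/2$ on $[s_d,s_e]$. Therefore $\Gamma(s_e)\ge c\epsilon\,r(s_e)^2R$. Together with $X\le3$, this yields $r(s_e)\asymp R$ and $\Gamma(s_e)\asymp R$.

As $\Gamma$ increases, $g\ge c/R$ over a further distance $R$. Hence $s_1-s_e\le CR^{1/2}$. We conclude that $r_1\asymp R$ and $g_1\asymp1/R$. Also $y>0$ on $[0,s_1]$, by (3.9).

### 4. Upper bound on $q_1$

In both of the preceding cases, $\Omega_1$ is bounded, $r_1\le CR$, $y(s_1)>0$ and $X_1(1-\Omega_1^{-2})\le(2-c)n_1$.

Consider the window $\mathcal W=[s_1,s_1+R^{1/2}]$. As long as $y>0$, the field and its stresses are bounded. By (3.4), $g\le C/R$, and $X$ and $n$ change by $O(R^{-1/2})$. Hence $K\ge c/r\ge c/R$, which in turn preserves $y>0$. These bounds therefore hold on all of $\mathcal W$.

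Let $\hat g$ be any upper bound for $g$ on $\mathcal W$ with $R^{-5/4}\le\hat g\le C/R$. We claim that either $q_1^3\le\hat g$ or

$$
q_1^3\le\hat g\Big[\tfrac32\Omega_1^3\ln(Rq_1)+C\Big].\tag{B3}
$$

Assume $q_1^3>\hat g$. Put $\zeta=E/\sqrt P\in(0,1)$ and $\chi={\rm artanh}\,\zeta$. On $\mathcal W$, Eq. (3.8) gives $\chi'\le-|U|/\sqrt P$. It also gives $y(s_1+1/q_1)\ge c/(Rq_1)$, which bounds $\chi$ at that point. Since $\chi>0$ and $|U|\le q_1$,

$$
\int_{\mathcal W}\frac{|U|}{\sqrt P}\,ds\le\tfrac12\ln(Rq_1)+C .
$$

Let $s_a$ be the first point of $\mathcal W$ at which $\zeta\le1/(2\Omega_1)$, or $q=0$, or $s=s_1+R^{1/2}/2$.

The difference $q/\Omega-|U|/\sqrt P$ is negative beyond $s_2$. Up to $\min(s_a,s_2)$ it is at most $\Delta/q\le C|\phi|'/q$, by (3.6). The last expression has a bounded integral, because $q$ decreases and $|\phi|\le q$ there. Thus

$$
\int_{s_1}^{s_a}\frac q\Omega\,ds\le\tfrac12\ln(Rq_1)+C .\tag{B4}
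$$

We next show that $q(s_a)^3\le C\hat g$. This is trivial if $q(s_a)=0$. If $s_a$ is the midpoint of $\mathcal W$, it follows from (B4), which gives $q(s_a)\le CLR^{-1/2}$.

In the remaining case, $\zeta^2\le1/4$ and $H\ge3/4$ beyond $s_a$, since $\zeta$ decreases. As long as $\Omega\ge1$, Eq. (3.7) gives

$$
\tau'\ge\frac{q^2}{\Omega P}+\Omega(H-\zeta^2)\tau^2\ge c(q^2+\tau^2).
$$

If $q(s_a)^3/\hat g$ were large, $q$ would remain above $q(s_a)/2$ long enough for $\tau$ to blow up inside $\mathcal W$. This is impossible, so $q(s_a)^3\le C\hat g$.

Integrating $(q^3)'=-3g\Omega^2q$ from $s_1$ to $s_a$ and using (B4) proves (B3).

Taking $\hat g=C/R$ gives $q_1^3\le CL/R$. In the case of Step 2 this implies $q_1/q_0\to0$, so $T=t_*$. Thus $r_1\asymp dR$ and $g_1\asymp d/R$ in both cases.

On $|s-s_1|\le R^{1/2}$ we now have $g'=O(\epsilon)$ and $U\to0$. Hence $g/g_1\to1$ and $K/K_1\to1$ uniformly there. Applying (B3) again, with $\hat g=(1+o(1))g_1$, we obtain

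$$
q_1^3\le(1+o(1))\,g_1L .\tag{B5}
$$

In particular, $s_3-s_1=(1+o(1))q_1^2/(2g_1)$, so $s_3$ lies well inside $\mathcal W$.

### 5. Lower bound on $q_1$ and the layer profile

Put $\ell=g_1^{-1/3}=R^{1/3+o(1)}$ and $s_b=s_1-R^{1/2}$. Lemma 2 gives $y(s_b)\to0$. Since $y'\le2K$ before the node, $y\to0$ and $E\to1$ uniformly on $[s_b,s_1]$.

On that interval $-U'\ge(q^2-U^2)/2$, and $q\ge1/\ell$ for $s\le s_1-\ell$. Hence $U\ge c/\ell$ for $s\le s_1-2\ell$. Integrating (3.8) gives

$$
y(s_1)\le CK_1\ell+e^{-cR^{1/2}/\ell}\le R^{-2/3+o(1)} .\tag{B6}
$$

Now follow the solution outward while $y\le1/2$. For $s\le s_3$, wherever $\Delta<0$, we have $|\beta|\ge c|U|\ge c|\Delta|^{1/2}$. Therefore

$$
|\Delta|'\le-c|\Delta|^{3/2}+3g_1 .
$$

It follows that $|U|\le q+C/\ell$ up to $s_3$. Beyond $s_3$, Eq. (3.1) gives $|U|'\le-cg_1(s-s_3)$. This would make $U$ vanish within a distance $C\ell$, contrary to Theorem 1. So $y$ reaches $1/2$ before $s_3+C\ell$.

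Up to that point, (B5) gives

$$
\int|U|\,ds\le(1+o(1))\frac{q_1^3}{3g_1}+O(L^{2/3}).
$$

Combining $y'\le2|U|y+2K$ with (B6), we find

$$
\frac12\le R^{-2/3+o(1)}\exp\Big[(1+o(1))\frac{2q_1^3}{3g_1}\Big].
$$

Together with (B5), this proves item 2.

Since $g_1/q_1^3\to0$, we have $q/q_1\to1$ on bounded $\xi$ intervals. There $E\to1$ as well, by (B6) and (3.8). The limit of $u=U/q_1$ solves $u_\xi=-(1-u^2)$ with $u(0)=0$. This gives the first two limits in (4.2).

The function $\hat y=q_1y/(2K_1)$ satisfies

$$
\hat y_\xi=-(\beta/q_1)\hat y+1+o(1).
$$

Between $s_b$ and $\xi=-1$ we have $\beta/q_1\ge c$, so the contribution of $y(s_b)$ is exponentially small. The limit of $\hat y$ thus solves $\hat y_\xi=2\hat y\tanh\xi+1$ and is bounded as $\xi\to-\infty$. The only such solution is $e^\xi\cosh\xi$. This proves item 3.

### 6. The exterior

Let $\Omega_0^2\le8$. Beyond $\mathcal W$ we have $1-\Omega^2\ge cg_1R^{1/2}$. Using (3.11) there, and boundedness on $\mathcal W$, we obtain

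$$
\int_{s_1}^\infty\frac{r^2}\Omega(U^2+E^2)\,ds\le Cr_1^2\Big(R^{1/2}+\frac{q_1}{g_1R^{1/2}}\Big)\le Cr_1^2R^{1/2}.
$$

For $s\ge s_1$, the sources $\rho$, $S$ and $B$ are at most $C(U^2+E^2)$. Since $m_1\asymp\Gamma_1\asymp\epsilon r_1^3$, Eq. (3.2) shows that $m$, $\Gamma$ and $n\Omega$ change by a relative amount $o(1)$ outside the node.

With Step 2 and $T=t_*$, this proves Theorem 2. With (B1), it completes item 1.

It also gives $n\ge c$ and $X\le C$ outside the node. Since $|U|\le q_1\to0$, we get $K\ge c/r$ and hence $y>0$ there. Finally, when $q_0\to0$, Lemma 2 applies throughout $[R^{1/4},s_b]$, and Step 5 covers $[s_b,s_1]$. This proves item 4. ∎

## Appendix C: Stars of small central redshift

**Lemma 3.** There are constants $c_0$ and $C$, independent of $\lambda$, such that every ghost-free fundamental star with $q_0\le c_0$ satisfies $X\le Cq_0^2$ and $1-n\le Cq_0^2$ everywhere.

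*Proof.* Let $J$ be the maximal initial interval on which $n\ge1/2$ and $\Omega^2\ge1-q_0^2$. Take $s\in J$ and $\tilde s\in[s/2,s]$. We first show that $S(s)\le CS(\tilde s)$.

Since $p$ decreases up to $s_2$, and $|U|$ decreases afterwards,

$$
U(s)^2\le U(\tilde s)^2+q_0^2E(\tilde s)^2 .
$$

We also have $E(s)\le CE(\tilde s)$. This is immediate if $\tilde s\ge s_1$, where $E$ decreases. If $\tilde s<s_1$, then $r^2E$ increases up to $\tilde s$, and there are two possibilities.

- If $v\ge1/2$ somewhere in $[\tilde s/2,\tilde s]$, then $E(\tilde s)\ge c$, while $E(s)\le\Omega_0$.
- Otherwise (3.1) gives $E(\tilde s)\ge c\tilde sU(\tilde s)$, while $E(s)\le E(\tilde s)+\tilde sU(\tilde s)$.

As $E^2+U^2\le S\le E^2+2U^2$, the claim follows.

By (3.2), we obtain $s\Gamma'\le C\Gamma$ on $J$. Hence $\Gamma(\tilde s)\ge c\Gamma(s)$, and

$$
cX(s)\le\int_{s/2}^sg\,d\tilde s\le\ln\frac{\Omega_0}{\Omega(s)}\le Cq_0^2 .
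$$

Using $B\le CS$ and integrating by parts, we also find

$$
\Omega_0-n\Omega\le C\int_0^s\frac{\Gamma'}r\,d\tilde s\le C\Big(X+\ln\frac{\Omega_0}\Omega\Big)\le Cq_0^2 .
$$

This proves the lemma on $J$. For small $c_0$, it also shows that $J$ is either unbounded or ends at a point $s_4>s_3$ where $\Omega^2=1-q_0^2$.

In the latter case, integrating (3.6) from the center bounds the right side of (3.11) by $2q_0^2\Gamma(s_3)/\epsilon$. Therefore

$$
\epsilon\int_{s_4}^\infty\frac{r^2S}\Omega\,ds\le C\Gamma(s_4).
$$

Beyond $s_4$, it follows that $X\le CX(s_4)$, and that $n\Omega$ decreases by at most $CX(s_4)$. Both bounds thus hold everywhere. ∎

## References

[1] R. Brito, V. Cardoso, C. A. R. Herdeiro and E. Radu, arXiv:1508.05395.

[2] P. V. P. Cunha, J. A. Font, C. Herdeiro, E. Radu, N. Sanchis-Gual and M. Zilhão, arXiv:1709.06118.

[3] M. Minamitsuji, arXiv:1805.09867.

[4] K. Aoki and M. Minamitsuji, arXiv:2206.14320.

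[5] K. Clough, T. Helfer, H. Witek and E. Berti, arXiv:2204.10868; Z.-G. Mou and H.-Y. Zhang, arXiv:2204.11324; A. Coates and F. M. Ramazanoğlu, arXiv:2205.07784.

[6] K. Aoki and M. Minamitsuji, *Highly compact Proca stars with quartic self-interactions*, arXiv:2212.07659.

[7] C. Herdeiro, E. Radu and E. dos Santos Costa Filho, arXiv:2301.04172.

[8] I. Lopes, arXiv:2609.12773.

[9] P. Bizoń and A. Wasserman, arXiv:gr-qc/0002034.

[10] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[11] H. Bondi, Proc. R. Soc. Lond. A **282**, 303 (1964); H. Andréasson, J. Differential Equations **245**, 2243 (2008).

[12] M. Colpi, S. L. Shapiro and I. Wasserman, Phys. Rev. Lett. **57**, 2485 (1986).

[13] M. Bošković and E. Barausse, arXiv:2111.03870; S. L. Pitz and J. Schaffner-Bielich, arXiv:2308.01254.

[14] J. M. Lattimer and M. Prakash, arXiv:1012.3208, Eq. (24) and Table 2; see also S. Koranda, N. Stergioulas and J. L. Friedman, Astrophys. J. **488**, 799 (1997).

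[15] C. W. Misner and H. S. Zapolsky, Phys. Rev. Lett. **12**, 635 (1964).

[16] C. A. R. Herdeiro, E. Radu, N. Sanchis-Gual, N. M. Santos and E. dos Santos Costa Filho, arXiv:2311.14800; A. Diez-Tejedor *et al.*, arXiv:2606.13785.
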